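# Universal finite-size amplitudes and scaling functions of quantum Lifshitz criticalities with arbitrary integer $z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading finite-size correction to the ground state energy of every critical two-band chiral free-fermion chain with finite-range couplings and open ends. For a Fermi point with dynamical exponent $z$, the correction scales as $L^{-z}$. We prove that its amplitude, and the scaling function of all $z$ relevant chiral-symmetric couplings, depend only on $z$ and on a winding number. Both are given by explicit integrals, and there are $\lfloor z/2\rfloor+1$ universality classes. The amplitude vanishes at zero winding and otherwise grows faster than $z!$. At $z=2$ we obtain in closed form the velocity scaling function left open by Wang and Sedrakyan. For several Fermi points, we derive the rule by which they share the boundary conditions.

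## I. Introduction

The ground state energy of an open conformal chain contains a universal $1/L$ term fixed by the central charge [1,2]. Gulden *et al.* [3] showed that a mass promotes this term to a scaling function that detects topology. Critical chains can themselves carry a topological index [4]. Transitions between them can pass through Lifshitz points, with dispersion $\pm u|k|^z$, where conformal methods do not apply.

Wang and Sedrakyan [5] studied two such chains with $z=2$. Using numerics and a continuum model with imposed boundary conditions, they found a correction $-nuJ/L^2$ with $J\simeq0.887984$. They left the scaling function of a velocity perturbation open. Chou and Yu [6] recently constructed Lifshitz points with higher $z$, analyzed their edge and entanglement spectra, and named a finite-size scaling theory as an open direction. For Lifshitz fields with equally spaced momenta, the long-distance Casimir energy is known to vanish at even $z$ [7,8].

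Our first result holds for every integer $z\ge1$ and every finite-range chiral chain with one Fermi point:

$$E(L)=L\epsilon+b-nu\,\frac{F_{z,p}(\lambda)}{L^z}+o(L^{-z}).\tag{1}$$

Here $\epsilon$ and $b$ are the bulk and boundary energies at the given couplings, and $n=1$ in class AIII and $n=1/2$ in class BDI. The variables $\lambda=(\lambda_1,\dots,\lambda_z)$ describe the relevant couplings. The function $F_{z,p}$, given in Eq. (10), depends on the lattice only through the winding number $\nu$:

$$p=\min\{z,\max\{0,\,z/2-\nu\}\},\qquad q=z-p.\tag{2}$$

At criticality we write $J_{z,p}=F_{z,p}(0)$, and the error in Eq. (1) improves to $O(L^{-z-1})$. In particular, the amplitude of Ref. [5] holds for all such $z=2$ chains with $\nu\ne0$, whereas it is zero for $\nu=0$.

The second result is the size of the amplitudes. With $\theta=\pi/2z$, and uniformly in $p$,

$$J_{z,p}=\frac{2\,z!}{\pi(2\sin\theta)^z}\left[\frac{\cos^2(\pi p/z)}{\sin^2\theta}+O\!\left(z^6(2/3)^z\right)\right].\tag{3}$$

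We also evaluate the $z=2$ scaling functions and extend the critical amplitude to any number of Fermi points of any orders.

Several ingredients are classical: determinant formulas for Casimir energies [9] and for block Toeplitz matrices [10], and the relation between small Toeplitz eigenvalues and higher-order differential operators [11,12]. The new step is to derive the boundary conditions from the lattice, including chains with edge modes, with estimates that control the whole energy sum.

Section II defines the models, and Section III proves Eq. (1). Section IV studies the amplitudes, Section V the case $z=2$, and Section VI several Fermi points. We conclude in Section VII. The appendices contain the estimates.

## II. Lattice models and criticality

We consider generalized Su–Schrieffer–Heeger (SSH) and Majorana chains,

$$H_{\rm SSH}=\sum_{j,k=1}^L t_{k-j}\,c^\dagger_{j,B}c_{k,A}+{\rm h.c.},\qquad H_{\rm M}=\frac i2\sum_{j,k=1}^L t_{k-j}\,\tilde\gamma_j\gamma_k,\tag{4}$$

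with real couplings in the second case. Let $(T_L)_{jk}=t_{k-j}$. The quasiparticle energies are the singular values of $T_L$, so

$$E(L)=-n\,{\rm tr}\,(T_L^\dagger T_L)^{1/2}.\tag{5}$$

Following Ref. [4], we encode the couplings in $f(w)=\sum_{\alpha=-r}^{s}t_\alpha w^\alpha$, with $t_{-r}t_s\neq0$. We put $d=r+s$ and $\tilde f(w)=\overline{f(1/\bar w)}$. We may assume $r,s\ge0$. Otherwise, deleting the zero rows and columns of $T_L$ restores this condition, lowers $L$ by a constant, and preserves $p$.

A Fermi point with exponent $z$ is a zero of order $z$ on $|w|=1$. A gauge transformation moves it to $w=1$. Perturbations split the zero, and the scaling regime is

$$f(w)=w^{-r}g(w)\prod_{j=1}^z\left(w-1-\frac{\lambda_j}{L}\right),\qquad u=|g(1)|.\tag{6}$$

The polynomial $g=g_-g_+$ has no zeros on the circle. Its monic factor $g_-$ carries the $m_-$ zeros inside, and $g_+$ carries the $m_+$ zeros outside. The winding number counts the critical zeros with weight one half:

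$$\nu=m_--r+z/2.$$

All estimates below are uniform for bounded $\lambda$ and for $g$ in a compact set of such polynomials. We rescale $f$ so that $g(1)=1$. Index ranges such as $j<p$ start from zero.

## III. Universal finite-size scaling function

Let $\mathcal V=\mathcal V_-\oplus\mathcal V_+$ be the solution space of a linear equation, split into solutions decaying to the right and to the left. Let $B_0$ and $B_1$ be the lists of left and right boundary conditions. We will repeatedly use the ratio

$$\left|\frac{\det\begin{pmatrix}B_0|_{\mathcal V_-}&B_0|_{\mathcal V_+}\\ B_1|_{\mathcal V_-}&B_1|_{\mathcal V_+}\end{pmatrix}}{\det B_0|_{\mathcal V_-}\;\det B_1|_{\mathcal V_+}}\right|.\tag{7}$$

It is unchanged if we change bases in $\mathcal V_\pm$ or replace either list by an equivalent one.

**Continuum.** Put $P(\kappa)=\prod_j(\kappa-\lambda_j)$ and $P^\dagger(\kappa)=\overline{P(-\bar\kappa)}$. For $\Omega>0$, let $Q_p(\Omega)$ be the ratio (7) for

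$$P(\partial)\psi=\phi,\qquad P^\dagger(\partial)\phi=-\Omega^2\psi\tag{8}$$

on $[0,1]$, with

$$\psi^{(j)}(0)=\phi^{(j)}(1)=0\quad(j<p),\qquad \phi^{(j)}(0)=\psi^{(j)}(1)=0\quad(j<q).\tag{9}$$

The polynomial $P^\dagger P+\Omega^2$ has $z$ roots on each side of the imaginary axis. The conditions (9) remove all boundary terms in an integration by parts. A solution satisfying them, on the interval or decaying on a half-line, therefore obeys $\int(|\phi|^2+\Omega^2|\psi|^2)=0$. Hence all three determinants in (7) are nonzero. The scaling function is

$$F_{z,p}(\lambda)=\frac1\pi\int_0^\infty\ln Q_p(\Omega)\,d\Omega.\tag{10}$$

For $z=1$, $p=0$ and real $\lambda$, one finds $Q_0=1+\frac{k-\lambda}{k+\lambda}e^{-2k}$ with $k=\sqrt{\lambda^2+\Omega^2}$. This is the result of Ref. [3].

**Lattice.** Let $(S\psi)_j=\psi_{j+1}$, and let $R_L(\omega)$ be the ratio (7) for

$$f(S)\psi=\phi,\qquad \tilde f(S)\phi=-\omega^2\psi.\tag{11}$$

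On the left, $\psi$ vanishes at the $r$ sites preceding site 1, and $\phi$ at the $s$ such sites. On the right, $\psi$ vanishes at the $s$ sites following site $L$, and $\phi$ at the $r$ such sites. Summation by parts again shows that the determinants are nonzero.

Appendix A establishes the exact formula

$$E(L)=L\epsilon+b-\frac n\pi\int_0^\infty\ln R_L(\omega)\,d\omega,\tag{12}$$

together with the following bounds, for any fixed $\omega_0>0$:

$$\left|\ln\frac{R_L(\omega)}{R_L(\omega')}\right|\le4d\left|\ln\frac\omega{\omega'}\right|,\qquad\int_{\omega_0}^\infty|\ln R_L|\,d\omega\le Ce^{-cL}.\tag{13}$$

Appendix B compares the two problems. Write $x=\Omega^{1/z}$. For every $\delta>0$ there are $C,c,\mu_0>0$ such that

$$|R_L(\Omega/L^z)-Q_p(\Omega)|\le\frac CL e^{-cx},\qquad|Q_p(\Omega)-1|\le Ce^{-cx}\qquad(\delta\le x\le\mu_0L).\tag{14}$$

**Proof of Eq. (1).** The function $Q_p$ is continuous and positive and tends to 1, so it is bounded below for $x\ge\delta$. By Eqs. (13) and (14),

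$$\int_{\delta^z}^\infty|\ln R_L(\Omega/L^z)-\ln Q_p(\Omega)|\,d\Omega=O(1/L).$$

As a pointwise limit of $R_L$, the function $Q_p$ also obeys the first bound in (13). The integral over $\Omega<\delta^z$ is thus at most $O(1/L)+8d\,\delta^z$. We insert this in Eq. (12), let $L\to\infty$, and then let $\delta\to0$. This proves Eq. (1). The sharper error at $\lambda=0$ is derived in Appendix B.4.

## IV. Universal finite-size amplitudes

At $\lambda=0$ the solutions of Eq. (8) are $e^{ix\eta_a\xi}$, where $\xi\in[0,1]$ and $\eta_a=e^{i(2a-1)\theta}$ for $a=1,\dots,2z$. Those with $a\le z$ span $\mathcal V_-$. The left conditions become $\psi^{(j)}(0)=0$ for $j$ in

$$A_p=\{0,\dots,p-1\}\cup\{z,\dots,z+q-1\},$$

and the right conditions involve $A_q$ in the same way.

For $j\in A_q$ and $k\in A_p$, the number $j+k+1-z$ is never a multiple of $2z$. The coefficient vectors $(\eta_a^{k+1-z}e^{-ix\eta_a})_a$ with $k\in A_p$ therefore span the solutions of the right conditions. We impose the left conditions and fix the constant by $Q_p(\infty)=1$. This gives

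$$J_{z,p}=\frac z\pi\int_0^\infty x^{z-1}\ln Q_p\,dx,\qquad Q_p=\left|\frac{\det\Big[\sum_{a=1}^{2z}\eta_a^{j+k+1-z}e^{-ix\eta_a}\Big]_{j,k\in A_p}}{\det\Big[\sum_{a=1}^{z}\eta_a^{j+k+1-z}e^{-ix\eta_a}\Big]_{j,k\in A_p}}\right|.\tag{15}$$

We also need the behavior at small $x$. Let $\Delta(\Omega)$ be the determinant of the conditions (9) in the basis of initial data. It is entire in $\Omega^2$. It is nonzero at $\Omega=0$, because a solution there is a polynomial of degree below $z$ with $z$ zeros.

In the exponential basis, the numerator of (7) is $\Delta$ times a Vandermonde determinant proportional to $x^{z(2z-1)}$. The denominator is proportional to $x^{z(2z-1)-2pq}e^{x/\sin\theta}$, where the power is the sum of the elements of $A_p$ and $A_q$. Hence

$$Q_p={\rm const}\cdot x^{2pq}\,e^{-x/\sin\theta}\,|\Delta(\Omega)|.\tag{16}$$

**Symmetry and zero winding.** Replacing $T_L$ by $T_L^\dagger$ gives $J_{z,p}=J_{z,z-p}$. For even $z$ and $\nu=0$, take $f=|w-1|^z$ on the circle. Then $T_L\ge0$, and $E(L)=-nLt_0$ exactly. By Eq. (1), $J_{z,z/2}=0$.

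**Attraction at $|\nu|\ge z/2$.** Take $g=1$ and $r=0$, so that $T_L$ is upper triangular. Let $Y_L=\omega^2+T_L^\dagger T_L$ and $D_L=\det Y_L$. The leading block of $Y_{L+1}$ is $Y_L$, and dropping the first row of $T_{L+1}$ shows that $Y_{L+1}\ge\omega^2\oplus Y_L$. Comparing the last diagonal entries of the inverses gives $D_L/D_{L+1}\le D_{L-1}/D_L$.

By Eq. (A1), $\ln R_L$ is then convex in $L$ at fixed $f$. It tends to zero, so it is nonnegative, and $Q_0\ge1$ for all $\lambda$. Equation (16) shows that $Q_0$ is not constant at $\lambda=0$. Thus $J_{z,0}>0$ for every $z$.

**Large $z$.** Appendix C derives Eq. (3) from Eq. (15). For $0\le p\le z/2$, consecutive values of its leading bracket term differ by at least $4\cos^2\theta$. For all sufficiently large $z$ we therefore have

$$J_{z,0}>J_{z,1}>\dots>J_{z,\lfloor z/2\rfloor}\ge0,$$

with equality in the last step only for even $z$.

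**The classes are distinct for every $z$.** Add a staggered potential $\pm u\Lambda/L^z$ to the critical SSH chain, breaking chiral symmetry. This adds a constant to $T_L^\dagger T_L$ in Eq. (5). The proof of Section III applies with $\Omega$ replaced by $\sqrt{\Omega^2+\Lambda^2}$ in $Q_p$. The resulting amplitude satisfies

$$\frac{J_{z,p}(\Lambda)-J_{z,p}}{|\Lambda|}=\frac1\pi\int_0^\infty\ln\frac{Q_p(|\Lambda|\sqrt{1+t^2})}{Q_p(|\Lambda|t)}\,dt\;\xrightarrow[\Lambda\to0]{}\;\frac{pq}{z}.\tag{17}$$

The limit follows from Eq. (16), with domination supplied by Eq. (13). This rational slope is different for each of the $\lfloor z/2\rfloor+1$ values $p\le z/2$.

## V. Velocity and mass perturbations of the $z=2$ criticality

Let $P=\kappa^2+V\kappa+M$, where the real numbers $V=Lv/u$ and $M=L^2m/u$ are the scaled velocity and mass. Define

$$U=\sqrt{M^2+\Omega^2},\qquad\sigma=\sqrt{V^2-2M+2U},\qquad\tau=\sqrt{V^2-2M-2U}.$$

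The four roots of $P^\dagger P+\Omega^2$ are $(\pm\sigma\pm\tau)/2$. We expand the numerator of (7) along the two left rows and divide by the Vandermonde determinant. The result is a sum over pairs $I$ of roots,

$$\sum_I\frac{N_I\,e^{-s_I}}{\prod_{\kappa\in I,\,\kappa'\notin I}(\kappa-\kappa')},\qquad s_I=\sum_{\kappa\in I}\kappa.$$

Here $N_I=\prod_{\kappa\in I}P(\kappa)$ for $p=0$, and $N_I=V^2-s_I^2$ for $p=1$. The six pairs give:

| $s_I$ | denominator | $N_I$ for $p=0$ |
|---|---|---|
| $\pm\sigma$ | $4U\sigma^2$ | $(U+M)(V\pm\sigma)^2/2$ |
| $\pm\tau$ | $-4U\tau^2$ | $-(U-M)(V\pm\tau)^2/2$ |
| $0$ (twice) | $\sigma^2\tau^2$ | $-\Omega^2$ |

The denominator of (7) corresponds to the term $s_I=-\sigma$. Put $C(y)=\cosh(y/2)-(V/y)\sinh(y/2)$. Using $\sigma^2-\tau^2=4U$, we obtain

$$Q_0=\frac{4\sigma^2e^{-\sigma}}{(\sigma-V)^2}\left[C(\sigma)^2+\frac{U-M}{U+M}\,C(\tau)^2\right],\tag{18}$$

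$$Q_1=4e^{-\sigma}\left[\sinh^2\frac\sigma2+\frac{U+M}{U-M}\,\frac{\sigma^2}{\tau^2}\sinh^2\frac\tau2\right].\tag{19}$$

Reflection shows that $Q_2$ is $Q_0$ with $V\to-V$.

Equations (10) and (18) at $M=0$ give the scaling function left open in Ref. [5]. Equation (19) applies to $\nu=0$, which includes the multicritical point of the XY chain.

As a check, set $V=M=0$ and continue to $\Omega=ik^2$. The bracket in Eq. (18) becomes $1+\cos k\cosh k$, whose zeros give the quantization condition of Ref. [5]. The amplitude found there to be $0.887984$ is

$$J_{2,0}=\frac1\pi\int_0^\infty\sigma\ln\!\left[2e^{-\sigma}(\cosh\sigma+\cos\sigma+2)\right]d\sigma.\tag{20}$$

## VI. Several Fermi points

The general critical chain has

$$f=w^{-r}g(w)\prod_i(w-w_i)^{z_i},\qquad|w_i|=1.$$

In this section, put $z=\min_i z_i$, $Z=\sum_i z_i$ and $p=\min\{Z,\max\{0,r-m_-\}\}$. The $j$th derivative of the field at $w_i$ has energy dimension

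$$\vartheta_{ij}=(j+\tfrac12)/z_i.$$

The rule is that the $p$ left conditions on $\psi$ remove the derivatives of lowest dimension.

To state it precisely, consider the $Z$ dimensions with $j<z_i$. Choose $\vartheta\in(0,1)$ with at most $p$ of them below it and at most $Z-p$ above it. If possible, choose it different from all of them. Let $p_i$ and $q_i$ count the dimensions of $w_i$ below and above $\vartheta$. Let $\mathcal T$ be the set of tied points, which have a dimension equal to $\vartheta$. Define

$$\rho=p-\sum_i p_i,\qquad\rho'=|\mathcal T|-\rho,$$

$$A=w^{1-r}g_-\prod_i(w-w_i)^{p_i},\qquad B=g_+\prod_i(w-w_i)^{q_i}.$$

Let $c_i,\alpha_i,\beta_i$ be the leading Taylor coefficients of $f,A,B$ in the variable $w/w_i-1$.

The continuum fields obey $c_i\partial^{z_i}\psi_i=\phi_i$ and $\bar c_i(-\partial)^{z_i}\phi_i=-\psi_i$, with

$$\begin{aligned}\text{left:}&\quad\psi_i^{(j)}=0\ \ (j<p_i),&&\sum_{i\in\mathcal T}\alpha_iw_i^{m}\psi_i^{(p_i)}=0\ \ (m<\rho),\\ \text{right:}&\quad\psi_i^{(j)}=0\ \ (j<q_i),&&\sum_{i\in\mathcal T}\beta_iw_i^{L+1+m}\psi_i^{(q_i)}=0\ \ (m<\rho').\end{aligned}\tag{21}$$

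The $\phi_i$ obey the adjoint conditions. Fields with $z_i=z$ live on an interval of length $\Omega^{1/z}$. For the other fields the length is infinite, meaning that their columns in the off-diagonal blocks of (7) vanish.

Let $Q(\Omega;\{w_i^L\})$ be the resulting ratio. Appendix D proves

$$E(L)=L\epsilon+b-\frac{n}{\pi L^z}\int_0^\infty\ln Q(\Omega;\{w_i^L\})\,d\Omega+o(L^{-z}).\tag{22}$$

If there is no tie, the fields decouple, and

$$E(L)=L\epsilon+b-\frac n{L^z}\sum_{i:\,z_i=z}|c_i|\,J_{z,p_i}+o(L^{-z}).\tag{23}$$

For example, $f=w^{-r}(w-1)^2(w+1)^3$ has dimensions $\frac16,\frac14,\frac12,\frac34,\frac56$. The sum in Eq. (23) equals $8J_{2,0}$ for $r=0,1,4,5$ and vanishes for $r=2,3$.

## VII. Conclusion

Equations (1) and (22) give the leading finite-size energy of all critical chains of the form (4). For one Fermi point, the exponent $z$ alone does not fix the amplitude. The winding number distributes $z$ boundary conditions between the two ends, and its effect saturates at $|\nu|=z/2$.

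We proved the strict ordering of the amplitudes only for large $z$. Whether it holds for every $z$ remains open, as does the effect of interactions.

## Appendix A: Derivation of the exact energy formula

The $2L$ equations (11) at sites $1,\dots,L$ and the $2d$ boundary conditions form a square linear system. We compute the modulus of its determinant in two ways.

Eliminating with the boundary conditions gives $D_L=\det(\omega^2+T_L^\dagger T_L)$. Eliminating with the equations, read as a recursion with pivots $t_s$ and $\bar t_{-r}$, gives $|t_st_{-r}|^L$ times the numerator of (7), up to an $L$-independent change of basis.

The denominator of (7) depends on $L$ only through $\prod_{|w_a|>1}w_a^L$, where $w_a$ are the roots of $f\tilde f+\omega^2$. Jensen's formula then gives

$$D_L=G^LK\,R_L,\qquad\ln G=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\ln\big(\omega^2+|f(e^{ik})|^2\big),\tag{A1}$$

with $K$ independent of $L$. On compact subsets of $\omega>0$ the roots stay away from the circle, so $R_L=1+O(e^{-cL})$ there.

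Set $\Xi_{L,N}=\ln(D_LD_N/D_{L+N})$. Then

$$\ln K=\lim_{N\to\infty}\Xi_{N,N},\qquad\ln R_L=\lim_{N\to\infty}(\Xi_{L,N}-\Xi_{N,N}).$$

The matrix $T_{L+N}-T_L\oplus T_N$ has rank at most $d$. The two singular-value counting functions therefore differ by a function $\chi$ with $|\chi|\le d$, and

$$\Xi_{L,N}=\int_0^{\|f\|_\infty}\frac{2E\,\chi(E)}{E^2+\omega^2}\,dE.\tag{A2}$$

Thus $|\omega\partial_\omega\Xi|\le2d$, which proves the first bound in (13).

Equation (A2) also gives the integrable bound $|\Xi|\le d\ln(1+\|f\|_\infty^2/\omega^2)$. We integrate the logarithm of Eq. (A1), using $\int_0^\infty\ln(1+E^2/\omega^2)\,d\omega=\pi E$. This yields Eq. (12) with

$$\epsilon=-n\int_{-\pi}^{\pi}|f(e^{ik})|\,\frac{dk}{2\pi},\qquad b=-\frac n\pi\int_0^\infty\ln K\,d\omega.$$

For $\omega\ge2\|f\|_\infty$, expand $\Xi$ in powers of $\omega^{-2}$. The trace ${\rm tr}(T_L^\dagger T_L)^m$ is a sum over closed paths of extent at most $md$, so it is affine in $L$ for $L\ge md$. All orders $m\le L/d$ therefore cancel in $\ln R_L$. By Eq. (A2), the remainder is at most $2d\sum_{m>L/d}(\|f\|_\infty/\omega)^{2m}$. Together with the estimate on compact sets, this proves the second bound in (13).

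## Appendix B: Derivation of the continuum boundary conditions

### 1. Slow and fast modes

Choose a small scale $\mu\le\mu_0$. Write $\lambda_j/L=\mu\hat\lambda_j$ and $\omega=\mu^z\hat\Omega$. Assume that $\hat\lambda$ and $\hat\Omega$ are bounded and that $\omega\ge L^{-z-2}$. Rescale $\phi$ so that

$$f(S)\psi=\mu^z\phi,\qquad\tilde f(S)\phi=-\mu^z\hat\Omega^2\psi.\tag{B1}$$

Let $\hat P$ be the monic polynomial with roots $\hat\lambda_j$. At $w=1+\mu\kappa$ with bounded $\kappa$,

$$\mu^{-2z}(f\tilde f+\omega^2)=\hat P^\dagger\hat P+\hat\Omega^2+O(\mu).$$

By Rouché's theorem there are $2z$ slow roots $w=1+O(\mu)$. The other roots lie near the zeros of $g\tilde g$, with $d-z$ on each side of the circle. Accordingly, $\mathcal V=\mathcal K_-\oplus\mathcal W\oplus\mathcal K_+$, where $\mathcal W$ is the slow space.

Put $\nabla=(S-1)/\mu$ and $\tilde\nabla=(S^{-1}-1)/\mu$. On $\mathcal W$ use the coordinates $X_j=(\nabla^j\psi)_0$ with $j<2z$. Contour integrals for the power sums of the slow roots show that $\nabla$ acts as $\mathcal A+O(\mu)$, where $\mathcal A$ is the companion matrix of the continuum equation. Consequently $\phi=(\hat P(\mathcal A)+O(\mu))\psi$ on $\mathcal W$.

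Dropping the right-hand sides of Eq. (B1) changes its transfer matrix by $O(\mu^z)$. The fast inner eigenvalues are uniformly separated from the others, so their spectral projection also changes by $O(\mu^z)$. On any fixed window of sites, $\mathcal K_-$ thus has a basis of pairs $(\psi,\phi)$ within $O(\mu^z)$ of a basis of

$$\ker g_-(S)\oplus\ker\tilde g_+(S).\tag{B2}$$

### 2. Rearranging the boundary conditions

We replace the $d$ left conditions by an equivalent list of $z$ slow rows and $d-z$ fast rows. In each case below, the new list is a triangular transform of the old one. The slow rows are

$$(\nabla^jg_-(S)\psi)_{1-r}\quad(j<p),\qquad(\tilde\nabla^j\tilde g_+(S)\phi)_0\quad(j<q).$$

On $\mathcal W$ they equal nonzero multiples of the left conditions (9), up to $O(\mu)$. On $\mathcal K_-$ they are $O(\mu^{z-j})=O(\mu)$, by (B2). It remains to choose fast rows that are bounded on $\mathcal W$ and boundedly invertible on $\mathcal K_-$.

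*Case $r\ge m_-$ and $s\ge m_+$.* Here $p=r-m_-$ and $q=s-m_+$. Take $\psi_{1-r+i}$ for $i<m_-$ and $\phi_{-i}$ for $i<m_+$. These are initial data for the space (B2), so they are invertible on it.

*Case $\ell=m_--r>0$.* Here $p=0$ and $s=m_++z+\ell$, and there are $\ell$ edge modes. Take the $r$ values $\psi_{1-r},\dots,\psi_0$, the values $\phi_{-i}$ for $i<m_+$, and the rows

$$-\mu^{-z}\hat\Omega^{-2}\big(\tilde\Pi(S)\tilde g_+(S)\phi\big)_{-i}\quad(i<\ell),\qquad\Pi(w)=\prod_j(w-1-\mu\hat\lambda_j).$$

Write $g_-=\prod_k(w-a_k)$ and $h(w)=\prod_k(1-\bar a_kw)$, so that $\tilde f=w^{-\ell}h\,\tilde g_+\tilde\Pi$. The operator $h(S)$ is boundedly invertible on $\mathcal K_-\oplus\mathcal W$. By Eq. (B1), the last $\ell$ rows equal $(h(S)^{-1}\psi)_j$ with $j=1,\dots,\ell$ on that space. They are therefore bounded there.

To prove invertibility, suppose that $\psi\in\ker g_-(S)$ satisfies these $r+\ell$ conditions. The first $r$ imply

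$$\sum_{j\ge1}\psi_j\zeta^{j-1}=\frac{N(\zeta)}{\prod_k(1-a_k\zeta)},\qquad\deg N<\ell.$$

The remaining $\ell$ conditions then give

$$\sum_{j\ge1}|\psi_j|^2=\big(\bar N(S)\,h(S)^{-1}\psi\big)_1=0,$$

where $\bar N$ has the conjugate coefficients. So the fast rows are invertible on the space (B2), and hence on $\mathcal K_-$ for small $\mu$.

*Case $m_+>s$.* This is the previous case with $\psi$ and $\phi$ interchanged.

Reflecting the chain exchanges $r$ with $s$, $m_-$ with $m_+$, and $p$ with $q$. This gives the corresponding rows at the right end.

### 3. Eliminating the fast modes

Subtract $O(\mu)$ multiples of the left fast rows from the left slow rows, so that the latter vanish on $\mathcal K_-$. Do the same on the right. The resulting effective conditions on $\mathcal W$ equal (9) up to $O(\mu)$.

At each end, their kernel consists of the slow solutions that can be completed by a decaying fast solution to satisfy the lattice conditions. It is therefore independent of the choice of $\mu$. Let $R_L^{\mathcal W}$ be the ratio (7) for these effective conditions.

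Now take $\mu=x/L$, so that $\hat\Omega=1$. Then $\hat\lambda=\lambda/x$ is bounded for $x\ge\delta$. Normalize $\mathcal V_-$ at the left end and $\mathcal V_+$ at the right end. By compactness, the spectrum of $\mathcal A$ stays away from the imaginary axis, and the diagonal blocks of (7) have bounded inverses.

All row coefficients are bounded by powers of $L$. The left rows on $\mathcal K_+$ and the right rows on $\mathcal K_-$ are thus $O(e^{-cL})$. Once these entries are dropped, the fast determinants cancel in (7), and

$$R_L=R_L^{\mathcal W}+O(e^{-cL}).\tag{B3}$$

On the two decaying slow subspaces, the respective propagators $S^{\pm L}$ are $O(e^{-cx})$. By telescoping, they differ from $e^{\pm x\mathcal A}$ by $O(\mu xe^{-cx})$. The slow off-diagonal blocks are these propagators times the effective conditions. Absorbing powers of $x$ into a smaller $c$ proves Eq. (14).

### 4. The error at criticality

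Let $\lambda=0$ and $L^{-2}\le\Omega\le1$. Both scales $\mu=x/L$ and $\mu=1/L$ are now admissible, and Eq. (B3) still holds. Use the basis $w_a^j$ of $\mathcal W$, where $L(w_a-1)=ix\eta_a(1+O(1/L))$.

At either scale, normalize the effective left rows to the form $X_j+\sum_{k\notin A_p}C_{jk}X_k$ with $j\in A_p$, and similarly on the right. Then $C_{jk}=O(1/L)$. Since the kernels agree, the rows at the two scales differ only by the factors $x^j$, exactly as in the continuum.

At the scale $x/L$, the two denominators of (7) agree with their continuum values to relative error $O(1/L)$. At the scale $1/L$, the numerator is the Vandermonde determinant of the numbers $L(w_a-1)$, times $\Delta(\Omega)+O(1/L)$. Since $\Delta\neq0$ on $[0,1]$, it too has relative error $O(1/L)$.

By Eq. (16), $Q_p$ is bounded below by a power of $1/L$, so the error in Eq. (B3) is negligible. Hence $\ln R_L-\ln Q_p=O(1/L)$ on this range. By Eq. (13), the range $\Omega<L^{-2}$ contributes $O(L^{-2})$ to the integrated difference. The error in Eq. (1) is therefore $O(L^{-z-1})$.

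## Appendix C: Derivation of the large-$z$ amplitude

Assume $z\ge3$. For $a\le z<b$, define $\Gamma_{ab}$ by requiring $\eta_b^j=\sum_a\Gamma_{ab}\eta_a^j$ for all $j\in A_p$. Apply the Cauchy–Binet formula to Eq. (15). The ratio becomes 1 plus a sum over exchanges of roots $a\le z$ for roots $b>z$. Each term is a squared minor of $\Gamma$, multiplied by

$$(\eta_b/\eta_a)^{1-z}e^{-ix(\eta_b-\eta_a)}$$

for every exchanged pair.

**Bound on $\Gamma$.** The polynomial $\sum_a\Gamma_{ab}X^{a-1}$ is the remainder of $X^{b-1}$ modulo $\Phi(X)=\prod_{j\in A_p}(X-e^{2ij\theta})$. Let $l(a)=\min(a,z+1-a)$ and $l(b)=l(b-z)$.

For $b=z+l$ with $l=l(b)$, the quotient is $\sum_{i<l}h_iX^{l-1-i}$. Here the $h_i$ are the complete symmetric polynomials in the roots of $\Phi$, so $|h_i|\le z^i$. Thus

$$|\Gamma_{ab}|\le\sum_{i<l}z^i\binom z{a-l+i}\le l\,z^{l(a)+l-1}\le z^{l(a)+l(b)}.$$

The symmetry $\eta\to-\bar\eta$ conjugates $\Gamma$ and extends this bound to all $b$.

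**Leading terms.** Put $y=2x\sin\theta$ and $\beta=z^2e^{-y/2}$. We have

$$|{\rm Im}\,\eta_a|=\sin\big((2l(a)-1)\theta\big)\ge l(a)\sin\theta,$$

and likewise for $b$. A single exchange is therefore bounded by $\beta^{l(a)+l(b)}$. These bounds sum to at most $\Sigma=4\beta^2/(1-\beta)^2$.

For any matrix $N$, the squared moduli of its $m\times m$ minors sum to at most $({\rm tr}\,N^\dagger N)^m/m!$. So the $m$-fold exchanges contribute at most $\Sigma^m/m!$.

For $y\ge y_0=4\ln(2z)$ we have $\beta\le1/4$. There $\ln Q_p$ equals the sum of the four single exchanges with $l(a)=l(b)=1$, up to $O(\beta^3)$. These four terms form two conjugate pairs. From the coefficients of $\Phi$,

$$|\Gamma_{1,z+1}|=1,\qquad\Gamma_{z,z+1}=\sum_{j\in A_p}e^{2ij\theta}=-e^{i(z-1)\theta}\,\frac{\cos(\pi p/z)}{\sin\theta}.$$

Hence, with a real constant $\varphi$,

$$\ln Q_p=2\,\frac{\cos^2(\pi p/z)}{\sin^2\theta}\,e^{-y}+2\,{\rm Re}\,e^{i\varphi+2ix\eta_1}+O(z^6e^{-3y/2}).\tag{C1}$$

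**Integration.** Equation (15) reads

$$\pi(2\sin\theta)^zJ_{z,p}=\int_0^\infty zy^{z-1}\ln Q_p\,dy.$$

The first term of Eq. (C1) gives the main term of Eq. (3). The oscillating term gives at most $2\,z!\sin^z\theta$. The remainder gives $O(z!\,z^6(2/3)^z)$.

For $y<y_0$, we use the first bound in (13) with $d=z$, which is realized by $g=1$ and $r=p$. Both $\ln Q_p$ and the explicit terms of Eq. (C1) contribute $O(z^2y_0^z)$ on this range. This is absorbed in the remainder, and Eq. (3) follows.

## Appendix D: Derivation for several Fermi points

We repeat Appendix B with $\phi=\omega^{-1}f(S)\psi$ and $\mu_i=\omega^{1/z_i}$. The slow space splits as $\bigoplus_i\mathcal W_i$. On $\mathcal W_i$ use the coordinates

$$X_{ij}=\omega^{-\vartheta_{ij}}\big((S/w_i-1)^j\psi\big)_0.$$

The fast rows are unchanged, with $\Pi=\prod_i(w-w_i)^{z_i}$. Only the slow rows require a new choice.

The slow left conditions on $\psi$ are $(a(S)\psi)_0=0$, where $a$ is $w^{1-r}g_-$ times a polynomial of degree below $p$. On the slow space such a row equals $\sum_{i,j}a_{ij}\,\omega^{\vartheta_{ij}}X_{ij}$, where $a_{ij}$ are the Taylor coefficients of $a$ in $w/w_i-1$. We choose the following basis.

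- For each $i$ and $j<p_i$, Hermite interpolation provides a row with $a_{i'j'}=\delta_{ii'}\delta_{jj'}$ for all $j'<p_{i'}$. We divide it by $\omega^{\vartheta_{ij}}$.
- For each $m<\rho$, we take $a=w^mA$ and divide by $\omega^\vartheta$.

As $\omega\to0$, these rows converge to the left conditions (21). On $\mathcal K_-$ they are $O(\omega^{1-\vartheta})$.

The same construction for $\phi$ uses $\tilde g_+$, the rows $w^{-m}\tilde B$, and the threshold $1-\vartheta$. It gives $\phi_i^{(j)}=0$ for $j<q_i$, and

$$\sum_{i\in\mathcal T}w_i^m\,y_i=0\quad(m<\rho'),\qquad y_i=(-1)^{q_i}\beta_i\,\overline{\phi_i^{(q_i)}}.\tag{D1}$$

We now check that these are the adjoint conditions. Let $\Theta=\prod_{i\in\mathcal T}(w-w_i)$. Then $f=AB\Theta/w$, so $c_i=\alpha_i\beta_i\Theta'(w_i)$ for $i\in\mathcal T$. The boundary term of an integration by parts reduces to

$$\sum_{i\in\mathcal T}\Theta'(w_i)\,\alpha_i\psi_i^{(p_i)}\,y_i.$$

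By Lagrange interpolation, the conditions (21) say that the numbers $\Theta'(w_i)\alpha_i\psi_i^{(p_i)}$ are the values at $w_i$ of a polynomial of degree below $\rho'$. The boundary term therefore vanishes by Eq. (D1). Since there are $Z$ conditions in total, the two sets are mutually adjoint. The right end is treated in the same way, with $A$ and $B$ exchanged and with the phases $w_i^{L+1}$.

The limiting diagonal blocks of (7) are thus invertible, uniformly in the phases. The elimination in Appendix B.3 gives $|R_L-1|\le Ce^{-cx}$ for $1\le x\le\mu_0L$, because $\mu_iL\ge x$. It also gives $R_L(\Omega/L^z)-Q(\Omega;\{w_i^L\})\to0$ at fixed $\Omega$, because $\mu_iL\to\infty$ whenever $z_i>z$.

Together with Eq. (13), the exponential bound provides an integrable majorant for $|\ln R_L|$ on $x\le\mu_0L$. The remaining tail is exponentially small. Every value of $\{w_i^L\}$ is approached again at arbitrarily large $L$, so $|\ln Q|$ has the same majorant. Dominated convergence in Eq. (12) proves Eq. (22).
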